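\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title{Arithmetic sums of Ahlfors-regular sets via mutual information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11B30 (primary) 28A80 (secondary)}
\keywords{Ahlfors-regular sets, projections, Hausdorff dimension, entropy}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
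\newtheorem{definition}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Orponen proved that closed Ahlfors-regular sets $A,B \subset \R$ of dimensions $\alpha,\beta$ satisfy $\Hd [A + \theta B] \geq \alpha + \beta(1-\alpha)/(2-\alpha)$ outside a zero-dimensional set of parameters $\theta$. We give a short proof which needs only the basic properties of entropy and Pinsker's inequality. It also improves the denominator $2 - \alpha$ to $1 - \alpha + \beta$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the next theorem.

\begin{thm}\label{t:main}
Suppose that $A,B \subset \R$ are non-empty, closed and Ahlfors-regular, of dimensions $\alpha,\beta \in [0,1]$. Outside a set of $\theta \in \R$ of Hausdorff dimension zero,
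\begin{equation}\label{e:main}
\Hd [A + \theta B] \geq \alpha + \beta \cdot \tfrac{1-\alpha}{1-\alpha+\beta} \geq \alpha + \beta \cdot \tfrac{1-\alpha}{2-\alpha}.
\end{equation}
For $(\alpha,\beta) = (1,0)$, the middle expression is read as $1$.
\end{thm}

The bound on the far right is the main theorem of Orponen's paper \cite[Theorem 1.1]{O22}. The middle bound is strictly larger when $0 < \alpha,\beta < 1$, and it costs no extra work. We also recover the single-scale version \cite[Theorem 3.6]{O22}, see Theorem \ref{t:scale} and Remark \ref{r:mult}.

\begin{ex}
This example is taken from \cite{O22}. Let $A \subset [0,1]$ consist of the numbers whose digits in base $q^{2}$ all lie in $\{0,\ldots,q-1\}$. Then $A$ is Ahlfors-regular of dimension $\tfrac12$, and $\Hd [A + A] \to \tfrac12$ as $q \to \infty$. So exceptional parameters do occur. For the remaining $\theta$, the two bounds in \eqref{e:main} for $\Hd [A + \theta A]$ are $\tfrac34$ and $\tfrac23$.
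\end{ex}

Orponen's theorem has three main predecessors. Bourgain \cite{Bo} obtained a small gain in dimension for general sets of equal dimension, and this gain depends on the dimension of the set of parameters. Dyatlov and Zahl \cite{DZ} obtained a gain for $A + A$ which depends on the regularity constant of $A$. Hochman \cite{Ho} obtained the optimal value $\min\{\alpha+\beta,1\}$, outside a zero-dimensional set, for self-similar sets with a common contraction ratio.

Later work reaches the optimal value for all planar Ahlfors-regular sets, but in other senses. Orponen \cite{O24} does so for upper box dimension, and explains why his argument stops short of Hausdorff dimension. Wu \cite{Wu} does so for packing dimension, with countably many exceptions. Orponen and Shmerkin \cite{OS} treat Hausdorff dimension in almost every direction with respect to any uniformly perfect measure. However, a set of positive dimension can be null for all such measures. None of these statements contains \cite[Theorem 1.1]{O22}, and we know of no earlier proof of it apart from the original one.

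The papers \cite{O22,O24,OS,Wu} all rely on the inverse theorem of either Hochman \cite{Ho} or Shmerkin \cite{Sh}. In \cite{O22}, the inverse theorem is applied inside an induction on the exponent, run over all pairs of regular measures, after a product structure has been extracted by repeated pruning. The proof below has no inverse theorem, no induction on the exponent and no pruning, and it uses nothing from additive combinatorics. For related problems, proofs avoiding inverse theorems were found in \cite{CT,KK,OSW}.

\subsection{Proof outline}

Let $(X,Y)$ be a random point of $A \times B$, and let $Z = X + \theta Y$. Consider the mutual information between the binary digits of $Y$ near position $k$ and those of $Z$ near position $k+n$, given all earlier digits of both. The sum of these quantities over $n$ telescopes. Hence the two blocks of digits are nearly independent for most $k$, unless $n$ lies in a set $J(\theta)$ of bounded cardinality.

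Now let $|\theta - \theta'| \approx 2^{-n}$, where $n \notin J(\theta) \cup J(\theta')$. Since
\[ X + \theta' Y = Z + (\theta' - \theta)Y, \]
we get blocks of digits $U$ (of $Z$) and $V$ (of $Y$) such that both $U$ and $U + tV$ are nearly independent of $V$, with $|t| \approx 1$. A comparison of distribution functions shows that either $V$ is almost constant, or $U$ has almost full entropy (Lemma \ref{l:cdf}).

Suppose that $(X,Y)$ has dimension $\alpha + \beta$, that $Z$ has dimension $\alpha + \chi$, and that $U$ has full entropy on a fraction $\lambda$ of the scales. The fibres of the projection have dimension $\beta - \chi$ and can only branch on these scales, so $\beta - \chi \leq \beta\lambda$. On the same scales $Z$ gains $1 - \alpha$ over $X$, so $\chi \geq (1-\alpha)\lambda$. Eliminating $\lambda$ gives \eqref{e:main}. Therefore any two exceptional parameters must satisfy $n \in J(\theta) \cup J(\theta')$. This prevents the exceptional set from containing a binary tree of a certain fixed height, and such sets are very small.

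Several of these ideas are borrowed. The comparison of two nearby directions, and the count of scales with full branching, come from \cite{O22}. The principle that two nearby exceptional directions force an increase of entropy is central in \cite{Wu}. Splitting entropy into blocks of scales is familiar from \cite{HS,Ho}, and averaging entropy over translated grids from \cite{Va}. Finding approximate independence by pigeonholing mutual information is a standard device, used for instance in the entropy decrement argument of \cite{Ta}. Lemma \ref{l:tree}(a) is a metric relative of the Sauer--Shelah lemma for trees.

\subsection{Notation}

Logarithms are in base $2$. We write $\pi_{\theta}(x,y) := x + \theta y$, and $[x]_{j} := \lfloor 2^{j}x \rfloor$ for $j \in \Z$. Note that $[x]_{j}$ determines $[x]_{i}$ for $i \leq j$. The least number of intervals of length $r$ covering $F \subset \R$ is $|F|_{r}$, the length of an interval $Q$ is $|Q|$, and $\#$ denotes cardinality. Hausdorff content is denoted by $\calH^{\tau}_{\infty}$. The constants implicit in $O(\cdot)$ and $\lesssim$ depend only on the constant $C$ of Theorem \ref{t:scale}. For distinct $\theta,\theta' \in [0,1]$, we let $n(\theta,\theta')$ be the integer $n \geq 0$ with
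\[ 2^{-n-1} < |\theta - \theta'| \leq 2^{-n}. \]

\section{Some definitions}

Let $U,V,W$ be random variables with finitely many values. We use the entropy $H(U \mid W)$ and the mutual information
\[ I(U;V \mid W) = H(U \mid W) - H(U \mid V,W), \]
which is non-negative and symmetric in $U,V$. See \cite[Chapter 2]{CoT} for their basic properties.

Let $\xi$ be a random variable with values in an interval of length $4$. The function $g(j) := H([\xi]_{j} \mid W)$ satisfies $g(0) = O(1)$ and $0 \leq g(j) - g(j-1) \leq 1$. So, for integers $0 \leq a \leq b \leq N$ and $p \geq 1$,
\begin{equation}\label{e:tel}
\begin{split}
\frac{1}{p}\sum_{j=a+1}^{b} H([\xi]_{j} \mid [\xi]_{j-p},W) & = \frac{1}{p}\sum_{i=0}^{p-1} \big(g(b-i) - g(a-i)\big)\\
& = H([\xi]_{N} \mid W) + O(a + (N - b) + p).
\end{split}
\end{equation}

\begin{definition}[Distance from independence]
Set
\[ d(U;V) := \sum_{u,v} \big|\PP(U = u, V = v) - \PP(U = u)\PP(V = v)\big|, \]
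and $d(U;V \mid W) := \sum_{w} \PP(W = w)\, d(U;V \mid W = w)$.
\end{definition}

Pinsker's inequality \cite[Lemma 11.6.1]{CoT} gives $d(U;V)^{2} \leq 2I(U;V)$. By Jensen's inequality,
\begin{equation}\label{e:pinsker}
d(U;V \mid W) \leq \sqrt{2I(U;V \mid W)}.
\end{equation}

\begin{lemma}\label{l:stable}
If $W'$ also has finitely many values, then
\[ d(U;V \mid W) \leq d(U;V \mid W') + 8\,\PP(W \neq W'). \]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the $\ell^{1}$-norm. For a non-negative matrix $p$ with marginals $p^{1},p^{2}$, put $\Psi(p) := p^{1} \otimes p^{2}/\|p\|$, with $\Psi(0) := 0$. By the product rule, each partial derivative of $\Psi$ is a sum of three terms of norm $1$. Hence $p \mapsto \|p - \Psi(p)\|$ is $4$-Lipschitz. Now
\[ d(U;V \mid W) = \sum_{w} \|p_{w} - \Psi(p_{w})\|, \qquad p_{w}(u,v) := \PP(U = u, V = v, W = w), \]
and the corresponding matrices $p_{w}'$ for $W'$ satisfy $\sum_{w} \|p_{w} - p_{w}'\| \leq 2\,\PP(W \neq W')$.
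\end{proof}

\begin{definition}[Trees]
A \emph{tree of height $0$} is a one-point subset of $[0,1]$. A \emph{tree of height $h \geq 1$} is a union $T_{0} \cup T_{1}$ of two trees of height $h-1$ such that
\[ \dist(T_{0},T_{1}) > 2\max\{\diam T_{0},\diam T_{1}\}. \]
Thus a tree of height $h$ has $2^{h}$ points.
\end{definition}

\begin{lemma}\label{l:tree}
Let $h \geq 0$ and $M \geq 1$ be integers.
\begin{itemize}
\item[(a)] Every $2^{-M}$-separated subset of $[0,1]$ with at least $(7M)^{h}$ points contains a tree of height $h$.
\item[(b)] Let $T$ be a tree of height $h$. Suppose that sets $J(\theta) \subset \Z$ satisfy $n(\theta,\theta') \in J(\theta) \cup J(\theta')$ for all distinct $\theta,\theta' \in T$. Then, for some $\theta \in T$, the set $J(\theta)$ contains $h$ distinct numbers of the form $n(\theta,\theta')$ with $\theta' \in T$.
\end{itemize}
\end{lemma}

\begin{proof}
Both claims are trivial for $h = 0$, and we argue by induction.

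(a) List the points as $x_{0} < x_{1} < \ldots$, and put $k := (7M)^{h-1}$. The intervals $[x_{ik},x_{(i+1)k})$, $0 \leq i \leq 5M$, contain $k$ points each, so each contains a tree of height $h-1$. Their lengths lie in $[2^{-M},1]$, so six of them have lengths in a common range $[\rho,2\rho]$. The trees in the leftmost and rightmost of these six have diameters less than $2\rho$, and lie at distance at least $4\rho$ from each other.

(b) Write $T = T_{0} \cup T_{1}$. Call $\theta \in T$ \emph{marked} if $n(\theta,\theta') \in J(\theta)$ for some $\theta'$ in the opposite half. Two unmarked points in opposite halves would violate the hypothesis. So one half, say $T_{0}$, consists of marked points. The inductive hypothesis for $T_{0}$ gives a point $\theta \in T_{0}$ and $h-1$ elements of $J(\theta)$. Since $\theta$ is marked, $J(\theta)$ also contains some $n(\theta,\theta')$ with $\theta' \in T_{1}$. This number is smaller than the previous ones, because $|\theta - \theta'| > 2\diam T_{0}$.
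\end{proof}

\section{Technical version of the main theorem}

\begin{definition}
A set $A \subset \R$ is \emph{upper $(\alpha,C)$-regular} if $|A \cap Q|_{r} \leq C(|Q|/r)^{\alpha}$ for all bounded intervals $Q$ and all $0 < r \leq |Q|$.
\end{definition}

Recall that a closed set $A$ is Ahlfors-regular of dimension $\alpha$ if $\calH^{\alpha}(A \cap B(x,r))$ is comparable to $r^{\alpha}$ for $x \in A$ and $0 < r < \diam A$. Then, for some $C$, we have $\calH^{\alpha}(A \cap Q) \leq C|Q|^{\alpha}$ for all intervals $Q$, and counting disjoint balls shows that $A$ is upper $(\alpha,C)$-regular. These two properties, together with $\calH^{\alpha}(A) > 0$, are all that we use.

\begin{thm}\label{t:scale}
Let $\alpha,\beta,\tau \in (0,1]$, $C \geq 1$, and $0 < s < \alpha + \beta \cdot \tfrac{1-\alpha}{1-\alpha+\beta}$. There are $\eta > 0$ and $N_{0} \in \N$, depending only on these parameters, such that the following holds for $N \geq N_{0}$ and $\delta := 2^{-N}$.

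Let $A,B \subset [-1,1]$ be compact sets which are upper $(\alpha,C)$-regular and upper $(\beta,C)$-regular, respectively. Let $\mu$ be a Borel measure on $A \times B$ which gives mass at most $Cr^{\alpha+\beta}$ to every disc of radius $r > 0$. Let $E_{N}$ be the set of those $\theta \in [0,1]$ for which some Borel set $G_{\theta} \subset A \times B$ satisfies
\begin{equation}\label{e:bad}
\mu(G_{\theta}) \geq \delta^{\eta} \quad \text{and} \quad |\pi_{\theta}(G_{\theta})|_{\delta} \leq \delta^{-s}.
\end{equation}
Then $\calH^{\tau}_{\infty}(E_{N}) \leq \delta^{\eta}$.
\end{thm}

\begin{remark}\label{r:mult}
The single-scale theorem \cite[Theorem 3.6]{O22} concerns the set $G$ of points in the unit disc whose $\pi_{\theta}$-fibre has multiplicity at least $\delta^{-\sigma}$ at scale $\delta$. Each $\delta$-tube meeting $G$ accounts for $\gtrsim \delta^{-\sigma}$ of the $O(\delta^{-\alpha-\beta})$ available $\delta$-squares, so $|\pi_{\theta}(G)|_{\delta} \lesssim \delta^{\sigma-\alpha-\beta}$. Theorem \ref{t:scale} therefore implies that result, and extends its range from $\sigma > \beta/(2-\alpha)$ to $\sigma > \beta^{2}/(1-\alpha+\beta)$.
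\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}, assuming Theorem \ref{t:scale}]
Since $\Hd [A + \theta B] \geq \max\{\alpha,\beta\}$ for $\theta \neq 0$, we may assume $\alpha,\beta > 0$. Replacing $B$ by its non-zero integer multiples, we need only consider $\theta \in [0,1]$. After translating $A,B$ and intersecting them with $[-1,1]$, the hypotheses of Theorem \ref{t:scale} hold for some $C$, with the non-zero measure $\mu := \calH^{\alpha}|_{A} \times \calH^{\beta}|_{B}$. Fix $s,\tau$ as in that theorem, and let $N_{1} \geq N_{0}$ be so large that $\sum_{N \geq N_{1}} 2^{-\eta N} < \mu(A \times B)$.

Suppose that $\Hd [A + \theta B] < s$. Cover $A + \theta B$ by dyadic intervals $Q_{i}$ of length at most $2^{-N_{1}}$ with $\sum |Q_{i}|^{s} \leq 1$. For some $N \geq N_{1}$, the intervals of length $2^{-N}$ have a $\pi_{\theta}$-preimage of total $\mu$-measure at least $2^{-\eta N}$. There are at most $2^{sN}$ of these intervals, so $\theta \in E_{N}$. Consequently
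\[ \calH^{\tau}_{\infty}(\{\theta \in [0,1] : \Hd [A + \theta B] < s\}) \leq \sum_{N \geq N_{1}} 2^{-\eta N}. \]
Letting $N_{1} \to \infty$ and then $\tau \to 0$, we see that the set on the left has dimension zero. Finally, let $s$ increase to $\alpha + \beta \cdot \tfrac{1-\alpha}{1-\alpha+\beta}$ along a sequence.
\end{proof}

\subsection{Proof of Theorem \ref{t:scale}}

We will combine Lemma \ref{l:tree} with the following statement about pairs of directions. In it, $X$ and $Y$ need not be independent.

\begin{proposition}\label{p:main}
For every $\epsilon > 0$ there is an integer $R = R(\epsilon,C) \geq 1$ with the following property. Let $A,B$ be as in Theorem \ref{t:scale}, let $(X,Y)$ be any random point of $A \times B$, and let $N \geq R$. Then there are sets $J(\theta) \subset \Z$, $\theta \in [0,1]$, with $\# J(\theta) \leq R$, such that
\begin{equation}\label{e:prop}
(1-\alpha)\, H([Y]_{N} \mid [X + \theta Y]_{N}) \leq \beta\, I([Y]_{N};[X + \theta Y]_{N}) + \epsilon N
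\end{equation}
whenever $\theta,\theta' \in [0,1]$ are distinct, $n(\theta,\theta') \leq N/R$, and $n(\theta,\theta') \notin J(\theta) \cup J(\theta')$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:scale}]
The upper bound on $s$ lets us choose $\epsilon \in (0,1)$ with
\begin{equation}\label{e:gap}
(1-\alpha)(\alpha+\beta-s) \geq \beta(s-\alpha) + 4\epsilon.
\end{equation}
Take $R$ from Proposition \ref{p:main}, assume that $N$ is large, and set
\[ h := R+1, \qquad c := 2^{-h-1}\epsilon, \qquad \eta := c\tau/3, \qquad M := \lfloor cN \rfloor. \]
Let $\Theta$ be a maximal $2^{-M}$-separated subset of $E_{N}$, so $\#\Theta \leq 2\delta^{-c}$. Fix sets $G_{\theta}$, $\theta \in \Theta$, as in \eqref{e:bad}. We claim that every tree $T \subset \Theta$ of height $h$ satisfies
\begin{equation}\label{e:inter}
\mu(G_{T}) \leq \delta^{\epsilon}, \qquad \text{where } G_{T} := \bigcap_{\theta \in T} G_{\theta}.
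\end{equation}

Suppose not, and apply Proposition \ref{p:main} to a point $(X,Y)$ with law $\mu|_{G_{T}}/\mu(G_{T})$. Since $h > R$, Lemma \ref{l:tree}(b) shows that $n(\theta,\theta') \notin J(\theta) \cup J(\theta')$ for some distinct $\theta,\theta' \in T$. Also $n(\theta,\theta') \leq M \leq N/R$, so \eqref{e:prop} holds. Write $\bar{Y} := [Y]_{N}$ and $\bar{Z} := [X + \theta Y]_{N}$. Each value of $(\bar{Y},\bar{Z})$ confines $(X,Y)$ to a disc of radius $O(\delta)$, and thus has probability $\lesssim \delta^{\alpha+\beta-\epsilon}$. Hence
\[ H(\bar{Y},\bar{Z}) \geq (\alpha+\beta-\epsilon)N - O(1). \]
Moreover, $H(\bar{Y}) \leq \beta N + O(1)$ by the upper regularity of $B$, and $H(\bar{Z}) \leq sN + O(1)$ by \eqref{e:bad}. It follows that
\[ H(\bar{Y} \mid \bar{Z}) \geq (\alpha+\beta-s-\epsilon)N - O(1), \qquad I(\bar{Y};\bar{Z}) \leq (s-\alpha+\epsilon)N + O(1). \]
For large $N$, these bounds are incompatible with \eqref{e:prop} and \eqref{e:gap}. This proves \eqref{e:inter}.

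There are at most $(\#\Theta)^{2^{h}}$ trees $T \subset \Theta$ of height $h$. By Lemma \ref{l:tree}(a), a point outside all the sets $G_{T}$ lies in fewer than $(7M)^{h}$ of the sets $G_{\theta}$. Since $c(2^{h}+1) < \epsilon$, for large $N$ we get
\[ \delta^{\eta} \cdot \#\Theta \leq \int \sum_{\theta \in \Theta} \mathbf{1}_{G_{\theta}} \, d\mu \leq (7M)^{h}\mu(A \times B) + (\#\Theta)^{2^{h}+1}\delta^{\epsilon} \lesssim (7N)^{h}. \]
Therefore $\calH^{\tau}_{\infty}(E_{N}) \leq \#\Theta \cdot 2^{(1-M)\tau} \lesssim (7N)^{h}\delta^{2\eta}$, which gives the theorem for large $N$.
\end{proof}

\section{Proof of Proposition \ref{p:main}}

The next lemma takes the place of the inverse theorem. It quantifies the fact that no probability measure on $\R$ is invariant under a non-zero translation. The proof is in Section \ref{s:cdf}.

\begin{lemma}\label{l:cdf}
Let $U,U',V$ be random integers with finitely many values, where $V$ takes at most $2^{\ell}$ values. Suppose that $|U' - U - tV - a| \leq 2$ for some constants $a,t \in \R$ with $|t| \geq \tfrac12$. Then
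\[ H(V) \leq 5 + \ell \cdot 2^{H(U)+1}\big(d(U;V) + d(U';V)\big). \]
\end{lemma}

\subsection{Choosing the constants and the sets \texorpdfstring{$J(\theta)$}{J}}

Let $\ell$ be a large integer, to be fixed at the end in terms of $\epsilon$ and $C$. Implicit constants will not depend on $\ell$. Put
\[ m := \ell^{2} \quad \text{and} \quad R := m\ell\,4^{m}. \]
Let $S$ be uniformly distributed on $[0,2^{m})$ and independent of $(X,Y)$. Write
\[ Y_{k} := [Y]_{k} \quad \text{and} \quad Z^{\theta}_{j} := [X + \theta Y + S]_{j}, \qquad j,k \in \Z. \]
In the rest of this section, \emph{the quantities $H$, $I$ and $d$ are computed for fixed $S$, and then averaged over $S$.} Formula \eqref{e:tel} and Lemma \ref{l:stable} survive this averaging, and so does \eqref{e:pinsker}, by Jensen's inequality.

For $n \geq 0$ and $1 \leq k \leq N$, define
\[ i_{\theta}(n,k) := I(Z^{\theta}_{k+n};Y_{k} \mid Z^{\theta}_{k+n-m},Y_{k-\ell}). \]
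This equals $f(k+n-m) - f(k+n)$, where $f(j) := H(Y_{k} \mid Z^{\theta}_{j},Y_{k-\ell})$ is non-increasing with values in $[0,\ell]$. Hence $\sum_{n \geq 0} i_{\theta}(n,k) \leq m\ell$ for every $k$. It follows that the set
\[ J(\theta) := \Big\{n \geq 0 : \sum_{k=1}^{N} i_{\theta}(n,k) > 4^{-m}N \Big\} \]
has at most $R$ elements.

\subsection{Comparing two directions}

Fix $\theta,\theta'$ as in the proposition, and let $n := n(\theta,\theta')$. Then $\theta' - \theta = t2^{-n}$ with $\tfrac12 < |t| \leq 1$. Since $n \leq N/R$ and $N \geq R$, we have
\begin{equation}\label{e:ends}
n + m \leq 2N/\ell.
\end{equation}
Abbreviate $Z := X + \theta Y + S$ and $Z_{j} := Z_{j}^{\theta}$. Fix $1 \leq k \leq N-n$, and put $j := k+n$. We recentre the second projection by setting
\[ Z' := X + \theta' Y + S - (\theta'-\theta)2^{\ell-k}Y_{k-\ell}, \]
so that
\begin{equation}\label{e:diff}
2^{j}(Z' - Z) = t(2^{k}Y - 2^{\ell}Y_{k-\ell}) \in [-2^{\ell},2^{\ell}].
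\end{equation}
Consider the variables
\[ V := Y_{k}, \quad U := Z_{j}, \quad U' := [Z']_{j}, \quad W := (Z_{j-m},Y_{k-\ell}), \quad W' := ([Z']_{j-m},Y_{k-\ell}). \]
They have three properties.
\begin{itemize}
\item[(P1)] $|U' - U - tV + t2^{\ell}Y_{k-\ell}| \leq 2$. This follows from \eqref{e:diff} by rounding.
\item[(P2)] $\PP(W \neq W') \leq 2^{\ell-m}$. Indeed, given $(X,Y)$, the number $2^{j-m}Z$ is uniformly distributed modulo $1$. By \eqref{e:diff}, it differs from $2^{j-m}Z'$ by a constant of modulus at most $2^{\ell-m}$.
\item[(P3)] $I(U;V \mid W) = i_{\theta}(n,k)$ and $I(U';V \mid W') = i_{\theta'}(n,k)$. The first equation is the definition. For the second, condition on a value of $Y_{k-\ell}$. The recentring then translates $S$ by a constant. The mutual information in question is a $2^{m}$-periodic function of $S$, so its average is unchanged.
\end{itemize}
Put $d_{k} := d(U;V \mid W) + d(U';V \mid W)$, with the same conditioning in both terms. By Lemma \ref{l:stable}, \eqref{e:pinsker}, (P2) and (P3),
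\[ d_{k} \leq \sqrt{2i_{\theta}(n,k)} + \sqrt{2i_{\theta'}(n,k)} + 8 \cdot 2^{\ell-m}. \]
Since $n \notin J(\theta) \cup J(\theta')$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:dsum}
\sum_{k=1}^{N-n} d_{k} \lesssim 2^{\ell-m}N.
\end{equation}

\subsection{Counting scales with full entropy}

For fixed $S$, call a value $w$ of $W$ \emph{full} if
\[ H(U \mid W = w) \geq m - 2\ell. \]
Let $\lambda_{k}$ be the probability, over $(X,Y,S)$, that $W$ is full. We estimate $\Lambda := \sum_{k=1}^{N-n} \lambda_{k}$ from below and from above.

Given $W = w$, the point $Y$ lies in a dyadic interval of length $2^{\ell-k}$. So $V$ takes at most $2^{\ell}$ values, and $H(V \mid W = w) \leq \beta\ell + O(1)$ by the upper regularity of $B$. We use this bound when $w$ is full. When $w$ is not full, we apply Lemma \ref{l:cdf} conditionally on $W = w$, as (P1) permits. After averaging,
\[ H(Y_{k} \mid Y_{k-\ell},Z_{N}) \leq H(V \mid W) \leq \beta\ell\lambda_{k} + O(1) + \ell\, 2^{m-2\ell+1}d_{k}. \]
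By \eqref{e:dsum}, the last terms have sum $O(\ell 2^{-\ell}N) = O(N)$. Summing over $k$, dividing by $\ell$, and using \eqref{e:tel} and \eqref{e:ends}, we obtain
\begin{equation}\label{e:lower}
H(Y_{N} \mid Z_{N}) \leq \beta\Lambda + O(N/\ell).
\end{equation}

Next, suppose that both $W$ and $Y_{N}$ are given. Then $\theta Y$ is confined to an interval of length $2^{-N} \leq 2^{-j}$, and therefore $X$ is confined to an interval of length $2^{m-j+1}$. By the upper regularity of $A$, only $O(2^{\alpha m})$ values of $U$ remain possible. So, for full $w$,
\[ I(U;Y_{N} \mid W = w) \geq (1-\alpha)m - O(\ell). \]
For other $w$, the left hand side is non-negative. After averaging,
\[ (1-\alpha)m\lambda_{k} - O(\ell) \leq I(U;Y_{N} \mid W) \leq H(Z_{j} \mid Z_{j-m}) - H(Z_{j} \mid Z_{j-m},Y_{N}). \]
Summing over $k$, dividing by $m = \ell^{2}$, and using \eqref{e:tel} and \eqref{e:ends} again, we obtain
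\begin{equation}\label{e:upper}
(1-\alpha)\Lambda \leq H(Z_{N}) - H(Z_{N} \mid Y_{N}) + O(N/\ell) = I(Y_{N};Z_{N}) + O(N/\ell).
\end{equation}

Together, \eqref{e:lower} and \eqref{e:upper} yield
\[ (1-\alpha)H(Y_{N} \mid Z_{N}) \leq \beta I(Y_{N};Z_{N}) + O(N/\ell). \]
For fixed $S$, each of $Z_{N}$ and $[X + \theta Y]_{N}$ determines the other up to two choices. Replacing the former by the latter thus changes both sides by $O(1)$. This gives \eqref{e:prop} once $\ell$ is large enough in terms of $\epsilon$ and $C$. \qed

\section{Proof of Lemma \ref{l:cdf}}\label{s:cdf}

Let $u$ be a most likely value of $U$, so that $p := \PP(U = u) \geq 2^{-H(U)}$. For each value $v$ of $V$ with positive probability, put
\[ e(v) := \|\mathrm{law}(U \mid V = v) - \mathrm{law}(U)\|_{\ell^{1}} + \|\mathrm{law}(U' \mid V = v) - \mathrm{law}(U')\|_{\ell^{1}}. \]
Then $\EE\, e(V) = d(U;V) + d(U';V)$.

Let $v_{1},v_{2}$ be two such values with $tv_{2} - tv_{1} > 4$, and set $x := u + tv_{1} + a + 2$. On the event $V = v_{1}$, the inequality $U \leq u$ implies $U' \leq x$. On the event $V = v_{2}$, the inequality $U' \leq x$ implies $U < u$. Hence
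\[ \PP(U \leq u) \leq \PP(U' \leq x) + e(v_{1}) \leq \PP(U < u) + e(v_{1}) + e(v_{2}), \]
that is, $p \leq e(v_{1}) + e(v_{2})$. Consequently, the set $\mathcal{V} := \{v : e(v) < p/2\}$ has diameter at most $4/|t| \leq 8$, and so has at most $9$ elements. Conditioning on whether $V \in \mathcal{V}$, and then using Markov's inequality, we conclude that
\[ H(V) \leq 1 + \log 9 + \ell\, \PP(V \notin \mathcal{V}) \leq 5 + \ell \cdot 2^{H(U)+1}\,\EE\, e(V). \]
This proves the lemma, and completes the proof of Theorem \ref{t:main}. \qed

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. \textbf{112} (2010), 193--236.

\bibitem{CT} L. Cladek and T. Tao, \emph{Additive energy of regular measures in one and higher dimensions, and the fractal uncertainty principle}, arXiv:2012.02747.

\bibitem{CoT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

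\bibitem{DZ} S. Dyatlov and J. Zahl, \emph{Spectral gaps, additive energy, and a fractal uncertainty principle}, Geom. Funct. Anal. \textbf{26} (2016), 1011--1094.

\bibitem{Ho} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. (2) \textbf{180} (2014), 773--822.

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. (2) \textbf{175} (2012), 1001--1059.

\bibitem{KK} S. Kittle and C. Kogler, \emph{Dimension of contracting on average self-similar measures}, arXiv:2501.17795.

\bibitem{OSW} W. O'Regan, P. Shmerkin and H. Wang, \emph{Simple proofs of discretised projection theorems}, arXiv:2511.21656.

\bibitem{O22} T. Orponen, \emph{On arithmetic sums of Ahlfors-regular sets}, Geom. Funct. Anal. \textbf{32} (2022), 81--134; arXiv:2104.07514.

\bibitem{O24} T. Orponen, \emph{On the projections of Ahlfors regular sets in the plane}, arXiv:2410.06872.

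\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Spread-out Furstenberg sets I: the sticky case}, arXiv:2610.13677.

\bibitem{Sh} P. Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^{q}$ norms of convolutions}, Ann. of Math. (2) \textbf{189} (2019), 319--391.

\bibitem{Ta} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi \textbf{4} (2016), e8.

\bibitem{Va} P. P. Varj\'u, \emph{Absolute continuity of Bernoulli convolutions for algebraic parameters}, J. Amer. Math. Soc. \textbf{32} (2019), 351--397.

\bibitem{Wu} M. Wu, \emph{Projection theorems with countably many exceptions and applications to the exact overlaps conjecture}, arXiv:2503.21923.

\end{thebibliography}

\end{document}
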